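\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\SL}{\mathcal{SL}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Abelian quotients of the $2$-string link monoid]{Abelian quotients of the $2$-string link monoid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Yasuhara proved that the group of $2$-string links up to $C_k$-equivalence is abelian for $k<7$ and is not abelian for $k>7$. We give a short proof of both statements. The first comes from one identity in the associated graded Lie ring, which transfers centrality from the full twist to the Whitehead string link. The second comes from evaluating one Poisson bracket at a pair of $4\times4$ matrices. We also apply these tools to the case $k=7$ and to $C_k$-concordance.
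\end{abstract}

\maketitle

\section{Introduction}

Fix points $x_1,\dots,x_n$ inside a disk $D^2$. An \emph{$n$-string link} consists of $n$ disjoint arcs properly embedded in $D^2\times[0,1]$, the $i$th one joining $(x_i,0)$ to $(x_i,1)$. Under stacking, their isotopy classes form a monoid $\SL(n)$.

The \emph{$C_k$-equivalence} of Goussarov \cite{G} and Habiro \cite{H} is generated by surgery along tree claspers of degree $k$. It gets finer as $k$ grows, and each quotient $\SL(n)/C_k$ is a nilpotent group. This group is abelian for $n=1$. It is not abelian when $n\ge3$ and $k\ge3$, because the Borromean rings are the closure of a commutator of pure braids. For two strings, Yasuhara \cite{Y} proved noncommutativity for $k\ge12$, and Meilhan and Yasuhara then obtained the following.

\begin{theorem}[\cite{MY}]\label{main}
\textup{(1)} For $k<7$, the group $\SL(2)/C_k$ is abelian.

\textup{(2)} For $k>7$, the group $\SL(2)/C_k$ is not abelian.
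\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.

The proof of (1) in \cite{MY} starts from generators found in the classification \cite{MY5}. It treats the critical pairs one at a time, deforming their products by clasper moves until they become symmetric under orientation reversal. We show instead that the Whitehead string link is central in the whole graded Lie ring of the $C_k$-filtration. Its diagram is that of the full twist, with one leg replaced by a fork. A fork can be moved from one argument of a bracket to the other (Lemma~\ref{transfer}), and the full twist commutes with everything. Thus no generators beyond degree $2$ have to be listed.

The proof of (2) in \cite{MY} rests on a computer calculation of Duzhin and Karev \cite[Prop.~1]{DK} with the $\mathfrak{gl}_4$ weight system. We keep their weight system, and also their idea of passing to commuting variables, which they use in a second proof of non-invertibility by a $128$-term expansion. Since the leading term of a commutator is a Poisson bracket, what we need can be computed in a few lines.

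The mobility of a fork inside one diagram (Lemma~\ref{fork}) is not new. It expresses multiplication by Vogel's element $t$ \cite{V}, and related moves are used in \cite{MY}; we include the proof. Central elements of the \emph{rational} algebra of diagrams on two strings were recently studied by Kodani and Nozaki \cite{KN}. Statement (1) also concerns torsion, so we must work over $\mathbb Z$.

The proof of Theorem~\ref{main} ends with Section~\ref{nonab}. It quotes only the general facts (C1)--(C4) below, which hold for any number of strings. The rest of the paper gives two by-products. The first sharpens the result of \cite{MY} that $\SL(2)/C_7$ is abelian in the absence of $2$-torsion.

\begin{theorem}\label{seven}
The commutator subgroup of $\SL(2)/C_7$ has order at most $2$.
\end{theorem}

We do not decide whether this order is $1$ or $2$. The second by-product concerns the quotient $\SL(2)/(C_k+c)$ of $\SL(2)/C_k$ by concordance.

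\begin{theorem}[\cite{MY}]\label{conc}
The values of $k$ for which $\SL(2)/(C_k+c)$ is abelian are exactly $k\le8$.
\end{theorem}

Our proof of Theorem~\ref{conc} needs no computer. It does use a substantial theorem of Conant, Schneiderman and Teichner \cite{CST}, in place of the enumeration of trees in \cite{MY}.

\section{Claspers}

\subsection{A brief review of Jacobi diagrams}

A \emph{diagram} is a unitrivalent graph whose univalent vertices, or \emph{legs}, lie on two oriented strings, and whose trivalent vertices, or \emph{nodes}, are cyclically oriented. Its \emph{degree} is half its number of vertices. The words \emph{connected} and \emph{tree} refer to the graph without the strings. A diagram is \emph{local} if all its legs lie on one string. A \emph{tripod} is a tree of degree $2$.

We write pieces of diagrams as formulas, with the following conventions.
\begin{itemize}
\item Letters stand for edges, and a letter occurring twice marks the two ends of one edge.
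\item If $p$ and $q$ meet at a node, the third edge is $[p,q]$, and the cyclic order is $(p,q,[p,q])$.
\item A product $pq$ means that $p$ and $q$ end at consecutive legs of a string. In $u\otimes v$, the words $u$ and $v$ list the legs on the first and second string.
\end{itemize}
The AS, IHX and STU relations \cite{BN} then read
\[
[p,q]=-[q,p],\qquad [e,[p,q]]=[[e,p],q]+[p,[e,q]],\qquad pq-qp=[p,q].
\]
For any expression $F$ with two slots, we have
\begin{equation}\label{turn}
F(e,[e,p])=F([p,e],e),
\end{equation}
since both sides describe the same node with the same cyclic order.

A \emph{fork} is a node with two consecutive legs, $\phi(p)=e\,[e,p]$. If $p$ is a leg of a tree $\Gamma$, we denote by $\Gamma^p$ the tree obtained by replacing $p$ with $\phi(p)$. We will use the trees
\[
c=a\otimes a,\qquad y=\phi(a)\otimes a,\qquad d=\phi(a)\otimes\phi(a),\qquad h=ab\otimes[e,a][e,b],
\]
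and the wheel $w$ of Figure~\ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\foreach \x/\n in {0/c,3/y,6/d,9/h,12/w}{
 \draw[very thick,->] (\x,0)--(\x,2.1);
 \draw[very thick,->] (\x+1.6,0)--(\x+1.6,2.1);
 \node at (\x+0.8,-0.3) {$\n$};}
\draw (0,1)--(1.6,1);
\draw (3,0.6)--(3.6,1)--(3,1.4) (3.6,1)--(4.6,1);
\draw (6,0.6)--(6.5,1)--(6,1.4) (6.5,1)--(7.1,1) (7.6,0.6)--(7.1,1)--(7.6,1.4);
\draw (9,0.6)--(10.6,0.6) (9,1.4)--(10.6,1.4) (9.8,0.6)--(9.8,1.4);
\draw (12.75,1) circle (0.35);
\draw (12,1)--(12.4,1) (13.1,1)--(13.6,1) (12.75,1.35)--(13.6,1.7) (12.75,0.65)--(13.6,0.3);
\end{tikzpicture}
\caption{Five diagrams, up to sign, of degrees $1,2,3,3,4$.}\label{fig}
\end{figure}

\subsection{Standard facts on claspers}

We use claspers only through the following rules, which go back to Goussarov \cite{G} and Habiro \cite[\S\S4, 5, 8]{H}. See also \cite{CT} and \cite[App.~E]{O} for graph claspers, and \cite{D} for the Lie ring of string links. Sign conventions for claspers vary; we take the one in which the relations have the form written above.

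\begin{itemize}
\item[(C1)] In the group $G=\SL(2)/C_k$, the string links that are $C_i$-equivalent to the trivial one form a subgroup $G_i$. We have $G_1=G$, $G_k=1$ and $[G_i,G_j]\subset G_{i+j}$ \cite[Thm.~5.4]{H}. The quotient $\LL_i=G_i/G_{i+1}$ does not depend on $k>i$, and the group commutator makes $\LL=\bigoplus_i\LL_i$ a graded Lie ring.

\item[(C2)] A connected diagram of degree $i$ defines an element of $\LL_i$, by surgery on the trivial string link along a clasper of that shape. Trees generate $\LL$. The AS, IHX and STU relations hold in $\LL$ whenever all their terms are connected.

\item[(C3)] Let $\Gamma$ and $\Delta$ be trees. Pass from the stacked diagram $\Gamma\Delta$ to $\Delta\Gamma$ by any sequence of exchanges $pq\to qp$, with $p$ a leg of $\Gamma$ and $q$ a leg of $\Delta$. Let $T_s$ be the tree obtained at the $s$th step by writing $[p,q]$ in place of $pq$. Then $[\Gamma,\Delta]=\sum_sT_s$ in $\LL$.
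\end{itemize}

Let $\A$ be the $\mathbb Q$-algebra of diagrams modulo AS, IHX and STU, with the stacking product. The last fact concerns the Kontsevich integral of zero-framed string links; see \cite{O,D}.

\begin{itemize}
\item[(C4)] The leading term of the Kontsevich integral defines a Lie ring homomorphism $\bigoplus_{i\ge2}\LL_i\to\A$ which sends each connected diagram to itself.
\end{itemize}

\subsection{Commutativity lemmas}

We begin with a well-known observation.

\begin{lemma}\label{central}
The chord $c$ and all local trees are represented by central elements of $\SL(2)$. In particular, they are central in $\LL$.
\end{lemma}

\begin{proof}
The chord is represented by a full twist. Rotating a string link once about the vertical axis carries a full twist from below it to above it. A local tree is represented by a small knot tied in one string, and such a knot slides along that string.
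\end{proof}

\begin{lemma}\label{fork}
Let $T$ be a tree of degree at least $2$. Replacing any one leg of $T$ by a fork, or any one node $[p,q]$ by the triangle $[[p,e],[e,q]]$, always gives the same element of $\LL$.
\end{lemma}

We denote this element by $tT$. The triangle is cyclically symmetric in its three outer edges, so its insertion depends only on the node.

\begin{proof}
Since $T$ is connected, it suffices to compare the replacements at the two ends of an edge. Suppose first that the edge joins a node $[p,q]$ to a leg. By IHX, followed by \eqref{turn} and AS in the second term,
\begin{equation}\label{pass}
\phi([p,q])=e\,[[e,p],q]+e\,[p,[e,q]]=e\,[[e,p],q]+[e,q]\,[e,p].
\end{equation}
Applying \eqref{turn} to the first term, and then STU, we get
\begin{equation}\label{triangle}
e\,[e,[p,q]]=[p,e]\,[e,q]-[e,q]\,[p,e]=[[p,e],[e,q]].
\end{equation}
So the fork at the leg equals the triangle at the node.

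Now suppose that the edge joins the two nodes of $[[p,q],r]$. Repeat the computation with every product $\alpha\beta$ replaced by $[\alpha,[\beta,r]]$. The STU step becomes an IHX relation, and \eqref{triangle} becomes
\[
\big[e,[[e,[p,q]],r]\big]=\big[[[p,e],[e,q]],r\big].
\]
The right side is the triangle at the inner node. By \eqref{turn}, the left side is $\big[[[p,q],e],[e,r]\big]$, which is the triangle at the outer node. All the diagrams used are connected, so these identities hold in $\LL$ by (C2).
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{transfer}
Let $\Gamma$ and $\Delta$ be trees, with legs $p$ and $q$ respectively. Then
\[
[\Gamma^p,\Delta]=[\Gamma,\Delta^q]\quad\text{in }\LL.
\]
\end{lemma}

\begin{proof}
Fix a sequence of exchanges giving $[\Gamma,\Delta]=\sum_sT_s$ as in (C3). Compute $[\Gamma^p,\Delta]$ with the same sequence, moving the two legs of the fork together. If the $s$th exchange does not involve $p$, it now contributes $T_s$ with a fork at $p$. If it exchanges $p$ with a leg $r$, it becomes two exchanges, which by \eqref{pass} contribute
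\[
e\,[[e,p],r]+[e,r]\,[e,p]=\phi([p,r]).
\]
This is $T_s$ with a fork at its new leg. In both cases the contribution is $tT_s$, by Lemma~\ref{fork}. Hence $[\Gamma^p,\Delta]=\sum_s tT_s$.

The same argument gives $[\Gamma,\Delta^q]=\sum_s tT_s$, since exchanging a leg $r$ with $\phi(q)$ contributes $-\phi([q,r])=\phi([r,q])$.
\end{proof}

\begin{corollary}\label{ycentral}
The trees $y$ and $d$ are central in $\LL$.
\end{corollary}

\begin{proof}
For any tree $\Delta$ with a leg $q$, Lemmas~\ref{transfer} and~\ref{central} give $[y,\Delta]=[c,\Delta^q]=0$. So $y$ is central, and then $[d,\Delta]=[y,\Delta^q]=0$.
\end{proof}

\section{The group of $2$-string links up to $C_k$-equivalence}

If $k>m$, then $\SL(2)/C_m$ is a quotient of $\SL(2)/C_k$. So Theorem~\ref{main} reduces to the cases $k=6$ and $k=8$.

\subsection{Abelian cases: $k\le6$}\label{ab}

The only non-local tree of degree $1$ is $c$. Up to sign, the only non-local tripods are $y$ and $y'=a\otimes\phi(a)$. They are equal in $\LL$, since (C3) gives
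\[
0=[c,c]=[a,b]\otimes ab+ba\otimes[a,b]=-y'+y.
\]
Let $Y$ be a string link representing $y$. By (C2) and Lemma~\ref{central}, for every $k$,
\begin{equation}\label{gen}
G=\SL(2)/C_k\ \text{ is generated by its center, $Y$ and $G_3$.}
\end{equation}
By Corollary~\ref{ycentral}, the bracket of $y$ with $\LL_j$ vanishes in $\LL_{j+2}$, that is,
\begin{equation}\label{gain}
[Y,G_j]\subset G_{j+3}\quad\text{for all }j.
\end{equation}
For $k=6$, both $[Y,G_3]$ and $[G_3,G_3]$ lie in $G_6=1$. Hence $G$ is abelian, which proves Theorem~\ref{main}~(1).\qed

\subsection{Non-abelian cases: $k\ge8$}\label{nonab}

We show that $hw\ne wh$ in $\A$. By (C4), this gives $[h,w]\ne0$ in $\LL_7$, so that $\SL(2)/C_8$ is not abelian.

Let $\g=\mathfrak{gl}_4(\mathbb Q)$, identified with its dual by the trace form. Its weight system is an algebra homomorphism $\A\to U(\g)\otimes U(\g)$ \cite{BN,DK}. It is obtained by reading our formulas in $\g$, summing each repeated letter over a pair of dual bases. A diagram with $m$ legs is sent to an element of filtration degree at most $m$. The degree $m$ part of this element, its \emph{symbol}, is the polynomial in $(A,B)\in\g\times\g$ obtained by placing $A$ at the legs of the first string and $B$ at those of the second. Up to sign, the symbols of $h$ and $w$ are
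\[
f(A,B)=\tr\big([A,B]^2\big),\qquad g(A,B)=\Tr_{\g}\big(\ad A\,(\ad B)^3\big).
\]
As in any enveloping algebra, the symbol of the commutator is the Poisson bracket
\begin{equation}\label{poisson}
\{f,g\}=\tr\big(A\,[\nabla_Af,\nabla_Ag]\big)+\tr\big(B\,[\nabla_Bf,\nabla_Bg]\big).
\end{equation}
The two terms have different degrees in $A$, so it suffices to show that the second one is nonzero.

We have $\nabla_Bf=-2(\ad A)^2B$. Since $g$ is invariant under simultaneous conjugation, $[\nabla_Bg,B]=[A,\nabla_Ag]$. As $g$ is linear in $A$, the second term is therefore
\[
\tr\big(\nabla_Bf\,[A,\nabla_Ag]\big)=2\tr\big(((\ad A)^3B)\,\nabla_Ag\big)=2\,g\big((\ad A)^3B,\,B\big).
\]
Take $A=E_{12}+E_{23}+E_{31}$ and $B=\diag(0,1,2,0)$. Applying $\ad A$ to $B$ three times gives successively
\[
E_{12}+E_{23}-2E_{31},\qquad 3E_{32}-3E_{21},\qquad 3\diag(-1,2,-1,0).
\]
On diagonal matrices, $g(\diag(x_i),\diag(b_i))=2\sum_{i<j}(x_i-x_j)(b_i-b_j)^3$. So the second term of \eqref{poisson} takes the value
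\[
2\cdot3\cdot2\cdot(3+0+0-3+2-8)=-72\ne0.
\]
This completes the proof of Theorem~\ref{main}.\qed

\subsection{The case $k=7$}

From now on we choose $Y$ so that its closure is a Whitehead link. Let $H$ and $D$ be string links representing $h$ and $d$. The following lemma refines the observation of \cite[\S3.3]{MY} that $Y^2$ is $C_3$-equivalent to a central element.

\begin{lemma}\label{square}
Let $G=\SL(2)/C_k$ with $k\ge4$. Then $Y^2\in zH^{\pm1}D^b\,G_4$ for some central element $z$ and some integer $b$. Moreover, $G$ is generated by its center, $Y$, $D$ and $G_4$.
\end{lemma}

\begin{proof}
We first check that $\LL_3$ is generated by $h$, $d$ and local trees. By Lemma~\ref{fork}, if $T$ is a tripod, then $tT$ is local or $\pm d$. In a tree of degree $3$, exchanging consecutive legs attached to different nodes adds a triangle with three legs, that is, such an element $\pm tT$. By these exchanges we can put the legs of one node below those of the other. The resulting tree either is $\pm h$, or contains a fork and is again some $\pm tT$.

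Next, let $K$ consist of two zero-framed parallel copies of a long trefoil. It is central, since any string link slides through the knotted tube containing $K$. The trefoil is given by a tripod clasper, and tree surgery is additive in each leaf modulo higher degree (\cite{H}; see \cite[\S3.2]{MY5}). So the class of $K$ in $\LL_2$ is the sum of the eight ways of distributing the legs of a tripod over the two strings. Two terms are local, and the others add up to $\pm\big((y-y+y)+(y'-y'+y')\big)=\pm2y$. Hence
\[
Y^2\in zH^aD^b\,G_4
\]
for some integers $a$ and $b$, where $z$ is a product of powers of $K$ and of local knots.

Milnor's invariant $\mu(1122)$ is a homomorphism $G_2/G_4\to\mathbb Z$. It equals $\pm1$ on $Y$. It vanishes on $K$ and on local knots, whose closures are boundary links. On a tree of degree $3$, it is computed by taking each leg on the second string as a root and adding the resulting Lie monomials \cite{HM}; this gives $\pm2$ for $H$ and $0$ for $D$. Thus $a=\pm1$. The last assertion now follows from \eqref{gen}.
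\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
Let $k=7$. By \eqref{gen} and \eqref{gain}, the subgroup $G_4$ is central, and it contains $[Y,D]$. By Lemma~\ref{square}, the commutator subgroup is then generated by $[Y,D]$. Since $d$ is central in $\LL$, we have $[G_3,D]\subset G_7=1$. As $Y^2\in zG_3$, it follows that $[Y,D]^2=[Y^2,D]=1$.
\end{proof}

\begin{remark}
Thus $\SL(2)/C_7$ is abelian if and only if $Y$ and $D$ commute in it. The closing remark of \cite[\S3.3]{MY} reports, without details, that clasper calculus settles every pair of generators except $(Y,H)$. By Lemma~\ref{square}, that pair is not needed. We have not verified the reported computation for $(Y,D)$, and so we do not claim the case $k=7$.
\end{remark}

\section{The group of $2$-string links up to $C_k$-concordance}

This section proves Theorem~\ref{conc}. As before, only $k=8$ and $k=9$ need to be considered.

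\subsection{Concordance and labelled trees}

Let $\bar G=\SL(2)/(C_k+c)$, let $\bar G_i$ be the image of $G_i$, and put $\bar\LL_i=\bar G_i/\bar G_{i+1}$ for $2\le i<k$. Let $\T_i$ be the abelian group generated by trees of degree $i$ with legs labelled $1$ or $2$, modulo AS and IHX. We quote three results.
\begin{itemize}
\item[(a)] Surgery on the trivial string link along a connected clasper with a loop preserves its concordance class \cite{CT,GL}. So, by STU, surgery defines a surjection $\T_i\to\bar\LL_i$.
\item[(b)] The tree part of the Kontsevich integral is a concordance invariant, and it factors the natural map $\T_i\to\T_i\otimes\mathbb Q$ through $\bar\LL_i$ \cite{HM}.
\item[(c)] The group $\T_i$ is free abelian when the number $i-1$ of nodes is even \cite{CST}.
\end{itemize}
In particular, $\bar\LL_7\cong\T_7$ is torsion-free.

\subsection{Abelian cases: $k\le8$}

Let $k=8$. A tree of degree $4$ has a middle node, which carries one leg and two branches with two legs each. Either one branch has equal labels, or the two branches agree up to sign. In both cases AS shows that twice the tree vanishes in $\T_4$. So $S^2\in\bar G_5$ for every $S\in\bar G_4$.

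We now use the squaring argument of \cite{MY}. Let $X$ be $Y$ or an element of $\bar G_3$, so that $[X,\bar G_j]\subset\bar G_{j+3}$. Then $[X,S]$ lies in the central torsion-free subgroup $\bar G_7$, and $[X,S]^2=[X,S^2]=1$. Hence $[X,S]=1$, and $\bar G_4$ is central by \eqref{gen}.

By Lemma~\ref{fork}, $d$ equals a diagram with a loop, so $D\in\bar G_4$. Lemma~\ref{square} then shows that $\bar G$ is generated by its center and $Y$. It is therefore abelian.\qed

\subsection{Non-abelian cases: $k\ge9$}

Let $s$ be a tree of degree $5$ formed by a path with both ends on the first string, carrying four legs on the second. Its symbol is, up to sign, $g(A,B)=\tr\big(A\,(\ad B)^4A\big)$. With this $g$, the first term of \eqref{poisson} is
\[
-4\tr\big(A\,[(\ad B)^2A,(\ad B)^4A]\big).
\]
Take $A=E_{12}+E_{23}+E_{31}$ and $B=\diag(0,1,3,0)$. Then $(\ad B)^2$ multiplies the three terms of $A$ by $1$, $4$ and $9$, and the value is $-4(349-229)\ne0$. The two terms of \eqref{poisson} again have different degrees in $A$, so $\{f,g\}\ne0$.

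Now $\pm\{f,g\}$ is the sum of the symbols of the trees in the expansion (C3) of $[h,s]$, and the symbol of a tree depends only on its class in $\T_8\otimes\mathbb Q$. By (b), $[h,s]\ne0$ in $\bar\LL_8$. So $\SL(2)/(C_9+c)$ is not abelian.\qed

\medskip
For the full concordance group of $2$-string links, Di Prisa and Framba \cite{DF} have used Milnor invariants to prove non-solvability.

\end{document}
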